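# Sharp stability of self-similar graph flows without a small-slope assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Yip proved that self-similar solutions of small slope to the mean curvature, surface diffusion and Willmore flows attract, after rescaling, bounded perturbations of small slope. We allow arbitrarily large slopes, for both the cone and the perturbation, and assume only that a Zygmund seminorm is small. In this class we prove global existence, a necessary and sufficient condition for convergence, optimal rates for all derivatives on the whole space, and stability without rescaling. The main tool is an averaged comparison principle for flows of any even order. For surface diffusion we remove all smallness assumptions on the perturbation, among solutions obeying a given slope bound. We also show that some hypothesis on the cone is necessary.

## 1. Introduction

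Fix an even integer $\alpha\ge2$. On $\mathbb R^n$ we consider
$$
u_t=F[u]:=-\sum_{|\beta|=\alpha}a_\beta(\nabla u)\,\partial^\beta u+B[u].\tag{1.1}
$$
The $a_\beta$ are smooth, and $(-1)^{\alpha/2}\sum a_\beta(q)\xi^\beta>0$ for all $q$ and all $\xi\neq0$. The expression $B[u]$ is a finite sum of terms
$$
b(\nabla u)\,\partial^{\beta_1}u\cdots\partial^{\beta_j}u,\qquad b\text{ smooth},\quad j\ge2,\quad|\beta_i|\ge2,\quad\sum_i(|\beta_i|-1)=\alpha-1.
$$
Put $W=\sqrt{1+|\nabla u|^2}$ and $H=\operatorname{div}(\nabla u/W)$. The class (1.1) contains:

- mean curvature flow, $u_t=WH$;
- surface diffusion, $u_t=-W\Delta_gH$;
- Willmore flow, $u_t=-W(\Delta_gH+H|A|^2-\frac12H^3)$;
- the polyharmonic flows, $u_t=W(-\Delta_g)^{m-1}H$.

Equation (1.1) is invariant under $u^\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^\alpha t)$. Throughout, we write
$$
r=r(t)=t^{1/\alpha},\qquad \hat u(x,t)=r^{-1}u(rx,t).
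$$
A *cone* is a positively 1-homogeneous function. A solution $v$ is *self-similar* with profile $\Psi$ if $\hat v(\cdot,t)=\Psi$ for all $t$.

### 1.1 Previous results

For the first three flows, Koch and Lamm [KL] constructed global solutions when $\|\nabla u_0\|_\infty$ is small. Du and Yip [DY] considered $u_0=v_0+p$, where $v_0$ is a cone, $p$ is bounded, and both $\|\nabla v_0\|_\infty$ and $\|\nabla p\|_\infty$ are small. They proved that $\hat u\to\Psi$ in $C^\infty_{\rm loc}$, and in $C^1(\mathbb R^n)$ if $\nabla p$ is also small in a norm with a power weight. These theorems give no rate. Global convergence of higher derivatives and the polyharmonic case are left open there (Remark 2.4 and Section 5).

Giga and Katayama [GK2] treat surface diffusion in a half-space with $\nabla u_0$ uniformly close to a constant vector. They obtain local convergence, without a rate, for asymptotically conical data.

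Chen, Hu and Nguyen [CHN] prove global existence for small slope, and local existence for data close in Lipschitz norm to a smooth function. They remark that the latter condition should admit a Besov version, and they carry this out for the Peskin problem.

For mean curvature flow, the maximum principle gives rescaled convergence without smallness [EH, St, CKN], and unrescaled stability for mean convex cones [CS]. Our claims of novelty therefore concern $\alpha\ge4$.

### 1.2 New results

Let
$$
[f]_*=\sup_{x,\ h\ne0}\frac{|f(x+h)+f(x-h)-2f(x)|}{|h|},\qquad
\mathcal D(L,\varepsilon)=\{f:\operatorname{Lip}f\le L,\ [f]_*\le\varepsilon\}.
$$
Here $L\ge1$ is arbitrary. Recall that $[f]_*\le2\operatorname{Lip}f$ and $[f]_*\le C\|\nabla f\|_{BMO}$.

We call a smooth solution on $\mathbb R^n\times(T,\infty)$, $T\geq 0$, **$\eta$-flat** if $|\nabla u|\le L+1$ and the quantities $\sup r^{k-1}|\nabla^ku|$ are finite for all $k\ge2$ and at most $\eta$ for $2\le k\le4\alpha$. Then $|u_t|\le Cr^{1-\alpha}$. So $u$ has a uniform limit as $t\downarrow T$, which we call its initial value.

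For $\kappa>0$ let $K$ be the probability density proportional to $e^{-\kappa\langle x\rangle}$, where $\langle x\rangle=\sqrt{1+|x|^2}$. Put $K_r=r^{-n}K(\cdot/r)$.

**Theorem 1.** *Let $L\ge1$ and $0<\delta\le\frac12$. There are $\varepsilon,\eta,\kappa>0$, depending only on the equation, $L$ and $\delta$, such that the following holds.*

**(a)** *Each $u_0\in\mathcal D(L,\varepsilon)$ is the initial value of exactly one $\eta$-flat solution on $\mathbb R^n\times(0,\infty)$. It satisfies*
$$
|u-u_0|\le C[u_0]_*r,\qquad|\nabla u|\le\operatorname{Lip}u_0+C[u_0]_*,\qquad|\nabla^ku|\le C_k[u_0]_*r^{1-k}\quad(k\ge2).
$$

*Let $u,v$ be the solutions with data $u_0,v_0\in\mathcal D(L,\varepsilon)$, and put $p=u_0-v_0$.*

**(b)** *(Averaged comparison principle.) For all $t>0$,*
$$
\inf p\le K_r*(u-v)(\cdot,t)\le\sup p.
$$

**(c)** *If $|p|\le M(1+|x|)^\gamma$ with $\delta-n<\gamma\le1$, then for all $k\ge0$, $x\in\mathbb R^n$ and $t>0$,*
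$$
|\nabla^k(u-v)(x,t)|\le C_{k,\gamma}M\,r^{-k}(1+|x|+r)^\gamma .
$$
*If $p(x)\to0$ as $|x|\to\infty$, then $\|u(t)-v(t)\|_\infty\to0$ as $t\to\infty$.*

**(d)** *(Optimality.) If $M'(1+|x|)^\gamma\le p\le M(1+|x|)^\gamma$ with $M'>0$ and $\gamma$ as in (c), then there are $R,c>0$ such that $\sup_{|x|\le Rr}(u-v)(x,t)\ge c\,r^\gamma$ for all $t\ge1$.*

**Corollary 2.** *Suppose in addition that $v_0$ is a cone. Then $v$ is self-similar, with a profile $\Psi$, and*
$$
\hat u(\cdot,t)\to\Psi\ \text{ in }C^\infty_{\rm loc}\text{ as }t\to\infty\quad\Longleftrightarrow\quad p(x)=o(|x|)\text{ as }|x|\to\infty .
$$
*If $p$ is bounded, then*
$$
\|\nabla^k(\hat u(\cdot,t)-\Psi)\|_{L^\infty(\mathbb R^n)}\le C_k\|p\|_\infty\,t^{-1/\alpha}\qquad(k\ge0,\ t>0).\tag{1.2}
$$
*More generally, for $p$ as in (c), $|\nabla^k(\hat u-\Psi)|\le C_{k,\gamma}Mt^{-(1-\gamma)/\alpha}(1+|x|)^\gamma$ for $t\ge1$. These rates are optimal.*

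For small data the Koch–Lamm solutions are $\eta$-flat, by the derivative estimates in [KL]. So (1.2) contains both theorems of [DY], needs no weight, and settles the two questions left open there.

The class $\mathcal D(L,\varepsilon)$ contains cones whose gradient is far from every constant. For $n\ge2$ and $0<\sigma\le1$ let
$$
v_0(x)=\tfrac L2\,x_1\sin(\sigma h(x)),\qquad h=\log|x|-\log|x_1|\in BMO .
$$
Then $|\nabla v_0-\frac L2\sin(\sigma h)e_1|\le\frac L2\sigma$. Hence $\operatorname{Lip}v_0\le L$ and $[v_0]_*\le CL\sigma$, while $\partial_1v_0$ oscillates between $\pm L/2$.

For surface diffusion the perturbation need not be small in any norm.

**Theorem 3.** *Consider surface diffusion in any dimension, and take $\delta=\frac12$. For each $L\ge1$ there is $\varepsilon'\in(0,\varepsilon]$ with the following property. Let $v$ be the solution of Theorem 1 with $v_0\in\mathcal D(L,\varepsilon')$. Let $u$ be **any** smooth solution on $\mathbb R^n\times(0,\infty)$ with $|\nabla u|\le L+1$. Then $u$ has a uniform limit $u_0$ at $t=0$, and with $p=u_0-v_0$:*

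**(a)** *$\|u(t)-v(t)\|_\infty\le C\|p\|_\infty$ for all $t>0$, and $\|\nabla^k(u-v)(t)\|_\infty\le C_k\|p\|_\infty t^{-k/4}$ for $t> C\|p\|_\infty^4$. In particular, $u=v$ if $p=0$.*

**(b)** *If $p\to0$ at infinity, then $\|u(t)-v(t)\|_\infty\to0$.*

**(c)** *If $v_0$ is a cone, then $\hat u\to\Psi$ in $C^\infty_{\rm loc}$ if and only if $p=o(|x|)$.*

When $v_0$ is affine, Theorem 3 applies to every global smooth solution of bounded slope. In contrast with mean curvature flow, the hypothesis on the cone cannot simply be dropped.

**Theorem 4.** *There is $M_0$ such that, for $n=1$ and $M>M_0$, surface diffusion has no self-similar solution with a smooth profile $\Psi:\mathbb R\to\mathbb R$ satisfying $\Psi(x)/|x|\to M$ as $|x|\to\infty$.*

**Scope.** The thresholds $\varepsilon,\varepsilon'$ depend on $L$. In Theorem 3, global existence and the slope bound for $u$ are hypotheses; large data can lose the graph property [EM]. We do not prove an analogue of Theorem 3 for Willmore flow.

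**Sources of ideas.** Approximating rough data at the parabolic scale is in the spirit of Hershkovits [He]. The invariant cone in Section 3 is modelled on cones of slowly varying densities for transfer operators [Li]. Section 5 uses the classical blow-up proof of excess decay (see [Ev]) and a relative area functional (compare [KrL]). Section 6 starts from an identity of Rybka and Wheeler [RW]; see also [GK1].

Unless stated otherwise, constants depend only on the equation, $L$, $\delta$ and their subscripts.

## 2. Classical linear estimates

Let $\mathcal P=\partial_t+\sum_{|\beta|\le\alpha}c_\beta\partial^\beta$ be uniformly parabolic on a time interval of length at most $1$. Assume that the coefficients are smooth, that they and their $x$-derivatives are bounded, and that the leading coefficients are Lipschitz in $t$.

**Gaussian bounds** ([Fr, Ch. 9], [Ei]). There is a fundamental solution with
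$$
|\nabla_x^jG(x,t;y,s)|\le C(t-s)^{-\frac{n+j}\alpha}\exp\Big[-c\Big(\frac{|x-y|^\alpha}{t-s}\Big)^{\frac1{\alpha-1}}\Big],\qquad j=0,1.\tag{2.1}
$$
The Cauchy problem is uniquely solvable, by Duhamel's formula, among functions of at most exponential growth. The constants depend only on the parabolicity constant, the $C^1_x$ norms of the coefficients, and the Lipschitz constant in $t$ of the leading ones. The same holds for systems with scalar principal part.

Call $\omega>0$ a *weight* if $|\nabla\omega|\le\omega$, and put $\|f\|_{k,\omega}=\max_{j\le k}\sup|\nabla^jf|/\omega$. The derivatives of $w$ of order at most $k$ solve a system with the same principal part. Since $\omega(y)\le e^{|x-y|}\omega(x)$, (2.1) gives
$$
\|w(t)\|_{k,\omega}\le C\big(\|w(s)\|_{k,\omega}+\sup\nolimits_{[s,t]}\|\mathcal Pw\|_{k,\omega}\big).\tag{2.2}
$$
Gaining one derivative on each of $k$ subintervals, we also get
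$$
\|w(t)\|_{k,\omega}\le C(t-s)^{-k/\alpha}\|w(s)\|_{0,\omega}\qquad\text{if }\mathcal Pw=0 .\tag{2.3}
$$
These constants involve $k+1$ spatial derivatives of the coefficients. They do not depend on $\omega$.

**Interior Schauder estimates** [So]. Below, $C^{k+1/2}$ denotes the parabolic Hölder space, in which $t$ has weight $\alpha$. Suppose the coefficients and $\mathcal Pw$ belong to $C^{k+1/2}(Q)$ on a cylinder $Q$. Then on each subcylinder $Q'$ away from the parabolic boundary, a classical solution $w$ satisfies
$$
\|w\|_{C^{\alpha+k+1/2}(Q')}\le C\big(\|\mathcal Pw\|_{C^{k+1/2}(Q)}+\|w\|_{L^\infty(Q)}\big).\tag{2.4}
$$
Here $C$ depends on $k$, the cylinders, the parabolicity constant and the $C^{k+1/2}$ norms of the coefficients.

## 3. A substitute for the maximum principle

Let $\mathcal P=\partial_t+\mathcal A$ on $\mathbb R^n\times(T,\infty)$, where $T\ge0$ and $\mathcal A=\sum_{1\le|\beta|\le\alpha}c_\beta\partial^\beta$ has smooth coefficients. There is no zeroth-order term, so $\mathcal P1=0$.

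We call $\mathcal P$ **$\eta$-slow** if both of the following hold:

- For $|\beta|=\alpha$, we have $c_\beta=a_\beta(q(x,t))$ with $|q|\le L+1$, and $t|\partial_tc_\beta|\le\eta$.
- Whenever $\alpha-|\beta|+j\ge1$, the quantity $r^{\alpha-|\beta|+j}|\nabla^jc_\beta|$ is bounded, and it is at most $\eta$ if $j\le3\alpha$.

This notion is invariant under parabolic scaling and spatial translation. An *adjoint solution* is a solution of $\partial_s\psi=\mathcal A^*\psi$, which is solved backward in time.

For $b\in(0,1]$, let $\mathcal C(\rho)$ be the set of smooth $\psi>0$ such that every $|\nabla^j\psi|/\psi$ is bounded and
$$
\rho^j|\nabla^j\psi|\le b\,\psi\qquad(1\le j\le\alpha).
$$

**Lemma 3.1.** *There are $b,\eta_1>0$ such that, if $\mathcal P$ is $\eta_1$-slow, every adjoint solution with $\psi(t)\in\mathcal C(r(t))$ satisfies*
$$
0<\psi(s)\le2\big(r(t)/r(s)\big)^\delta\,\psi(t)\qquad(T<s\le t).
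$$

*Proof.* Rescale so that $t=1$, and put $\psi_1=\psi(1)$. This is a weight, and $\|\psi_1\|_{\alpha,\psi_1}=1$. We choose first $b$, then $\theta\in(0,1)$, then $\eta_1$.

Write $\mathcal A^*$ in nondivergence form. Given $b$ and $\theta$, take $\eta_1$ so small that the following are all bounded by $b$ on $I=[\theta^\alpha,1]\cap(T,1]$:

- the lower-order coefficients;
- the $x$-derivatives of orders $1,\dots,\alpha+1$ of all coefficients;
- the time derivatives of the leading coefficients.

Then (2.2), for $k\le\alpha$, holds backward on $I$ with a constant **independent of $b$ and $\theta$**. Also $|\mathcal A^*\psi_1|\le Cb\,\psi_1$. Apply (2.2) to $\psi-\psi_1$ with $k=0$, and to $\psi$ with $k=\alpha$. This gives
$$
|\psi(s)-\psi_1|\le C_0b\,\psi_1,\qquad|\nabla^j\psi(s)|\le C_0\psi_1\qquad(s\in I,\ j\le\alpha),
$$
with $C_0\geq1$ independent of $b$ and $\theta$.

Fix $b=1/(2C_0)$, so that $\frac12\psi_1\le\psi(s)\le2\psi_1$ on $I$. Then fix $\theta$ with $2C_0\theta\le b$ and $\theta^\delta\le\frac12$. If $\theta^\alpha>T$, then at time $\theta^\alpha$,
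$$
\theta^j|\nabla^j\psi|\le\theta C_0\psi_1\le b\,\psi\qquad(1\le j\le\alpha).
$$
Higher derivatives are bounded by multiples of $\psi$, by (2.2). Thus $\psi(\theta^\alpha)\in\mathcal C(\theta)$, and we may rescale and repeat. For $\theta^{i+1}\le r(s)\le\theta^i$ we obtain $0<\psi(s)\le2^{i+1}\psi_1\le2r(s)^{-\delta}\psi_1$. ∎

Fix $\kappa\le\frac14$ so small that $|\nabla^jK|\le\frac b4K$ for $1\le j\le\alpha$.

**Proposition 3.2.** *Let $\mathcal P$ be $\eta_1$-slow on $(T,\infty)$. Let $w$ be a smooth solution of $\mathcal Pw=0$ whose spatial derivatives of positive order are bounded on compact time intervals. Suppose $w(s)\to w_0$ uniformly as $s\downarrow T$. For each $x$ and each $t>8T$ there are probability measures $\mu,\mu'$ such that*
$$
(K_r*w(t))(x)=\int w_0\,d\mu',\tag{3.1}
$$
$$
r^k|\nabla^kw(x,t)|\le C_k\int|w_0|\,d\mu\qquad(k\ge0),\tag{3.2}
$$
$$
(\mu+\mu')(B_\rho(z))\le C(\rho/r)^{n-\delta}e^{-\kappa|z-x|/r}\qquad(z\in\mathbb R^n,\ 0<\rho\le r).\tag{3.3}
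$$
*Here $C_k$ also depends on finitely many of the bounds in the definition of slowness.*

*Proof.* We may assume $x=0$ and $t=1$. Let $\psi'$ and $\psi$ be the adjoint solutions equal to $K$ at times $1$ and $\frac14$ respectively. By Lemma 3.1 they are positive and at most $2r(s)^{-\delta}K$. By (2.2) their derivatives decay exponentially. So their integrals against $w$, and against the solution $1$, are constant in time. In particular, they are probability densities.

*Mass of balls.* We show that (3.3) holds for $\psi(s)\,dy$, uniformly in $s$. The proof for $\psi'$ is the same. By covering, it suffices to take $\rho\le\frac12$. If $\rho\le r(s)$, the pointwise bound suffices.

If $r(s)<\rho$, put $\omega(y)=e^{-\langle(y-z)/\rho\rangle}$. At times $\sigma\le\rho^\alpha$,
$$
|\mathcal A\omega|\le C\sum_{j=1}^\alpha r(\sigma)^{j-\alpha}\rho^{-j}\omega\le C\rho^{-1}\sigma^{1/\alpha-1}\omega .
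$$
The last coefficient has a bounded integral over $(0,\rho^\alpha)$. Since $\frac d{d\sigma}\int\psi\omega=\int\psi\,\mathcal A\omega$ and $\psi>0$, Gronwall's inequality gives
$$
\int\psi(s)\,\omega\le C\int\psi(\rho^\alpha)\,\omega\le C\rho^{-\delta}\int K\omega\le C\rho^{n-\delta}e^{-\kappa|z|}.
$$
This proves the claim.

The densities therefore have uniform exponential tails. Let $\mu,\mu'$ be weak limits of $\psi(s)\,dy$ and $\psi'(s)\,dy$ along a sequence $s\downarrow T$. Integrals of continuous functions of linear growth pass to the limit, so (3.1) and (3.3) hold.

*Proof of (3.2).* Let $\phi$ be an adjoint solution with $\phi(\frac12)\in C_c^\infty$ and $|\phi(\frac12)|\le K$. By (2.3), $\|\phi(\frac14)\|_{\alpha,K}\le C$. Hence, for a fixed small $c>0$, both functions $K\pm c\,\phi(\frac14)$ lie in $\mathcal C(r(\frac14))$. Lemma 3.1 gives $\psi\pm c\,\phi>0$ for $s\le\frac14$. Thus
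$$
\Big|\int w(\tfrac12)\phi(\tfrac12)\Big|=\Big|\int w(s)\phi(s)\Big|\le c^{-1}\int|w(s)|\,\psi(s).
$$
Let $s\downarrow T$ along the sequence, and take the supremum over $\phi$. We get
$$
\int|w(\tfrac12)|K\le C\int|w_0|\,d\mu .
$$
By (2.1), $|w(y,\frac34)|\le Ce^{\langle y\rangle}\int|w(\frac12)|K$. Finally apply (2.3) on $[\frac34,1]$ with the weight $e^{\langle y\rangle}$. ∎

In particular, the solution operator $P(t,s)$ of an $\eta_1$-slow operator satisfies
$$
\|P(t,s)f\|_\infty\le C\|f\|_\infty\qquad\text{for all }T<s<t\tag{3.4}
$$
on bounded uniformly continuous functions. For $t>8s$ this is (3.2). For $t\le8s$ it is (2.1), after scaling.

## 4. Proofs of Theorem 1 and Corollary 2

### The difference equation

For smooth $u,v$, telescoping gives
$$
F[u]-F[v]=-\mathcal A_{u,v}(u-v),\qquad\mathcal A_{u,v}=\sum_{1\le|\beta|\le\alpha}c_\beta\partial^\beta,\tag{4.1}
$$
with $c_\beta=a_\beta(\nabla u)$ for $|\beta|=\alpha$. Each lower-order coefficient is a sum of terms
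$$
\tilde b(\nabla u,\nabla v)\prod_{i=1}^j\partial^{\beta_i}f_i,\qquad j\ge1,\quad f_i\in\{u,v\},\quad|\beta_i|\ge2,\quad\sum_i(|\beta_i|-1)=\alpha-|\beta|,
$$
with $\tilde b$ smooth. Only derivatives of $u$ of order at most $\alpha-1$ occur.

If $u,v$ are $\eta$-flat solutions and $\eta\le1$, then $t|\nabla u_t|=t|\nabla F[u]|\le C\eta$. It follows that $\partial_t+\mathcal A_{u,v}$ is $C\eta$-slow. Fix $\eta$ with $C\eta\le\eta_1$. Then **Proposition 3.2 applies to the difference of any two $\eta$-flat solutions.** In particular, (3.2) gives the uniqueness in (a).

### Existence

Put $\varepsilon_0=[u_0]_*$. Let $\varphi\in C_c^\infty(B_1)$ be an even probability density, and set $U(\cdot,t)=\varphi_r*u_0$, where $\varphi_r=r^{-n}\varphi(\cdot/r)$. If $\chi\in C_c^\infty$ is even with integral zero, then
$$
|\chi_r*u_0(x)|=\tfrac12\Big|\int\chi_r(h)\big(u_0(x+h)+u_0(x-h)-2u_0(x)\big)dh\Big|\le C_\chi\varepsilon_0r .
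$$
The same symmetrization bounds $U-u_0$. We obtain
$$
|U-u_0|\le C\varepsilon_0r,\qquad|\nabla U|\le\operatorname{Lip}u_0,\qquad|\nabla^k\partial_t^jU|\le C_{k,j}\varepsilon_0r^{1-k-\alpha j}\quad(k\ge2\text{ or }j\ge1).\tag{4.2}
$$
For even $k$ the last bound follows from the estimate for $\chi$. For odd $k$ it follows by interpolation. So $\mathcal P_0=\partial_t+\sum a_\beta(\nabla U)\partial^\beta$ is $\eta_1$-slow if $\varepsilon$ is small.

With $\Sigma=\mathbb R^n\times[1,2]$, define Banach spaces of functions on $\mathbb R^n\times(0,\infty)$ by
$$
\|z\|_X=\sup_{\lambda>0}\|z^\lambda\|_{C^{\alpha+1/2}(\Sigma)},\qquad\|f\|_Y=\sup_{\lambda>0}\|\lambda^\alpha f^\lambda\|_{C^{1/2}(\Sigma)} .
$$
For $f\in Y$ we have $\|f(s)\|_\infty\le\|f\|_Ys^{1/\alpha-1}$. By (3.4), the solutions $\int_\tau^tP(t,s)f(s)\,ds$ of $\mathcal P_0z=f$ converge uniformly as $\tau\downarrow0$. Their limit $\mathcal Sf$ satisfies $|\mathcal Sf|\le Cr\|f\|_Y$. Applying (2.4) at each scale gives $\mathcal P_0\mathcal Sf=f$ and $\|\mathcal Sf\|_X\le C\|f\|_Y$.

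The function $u=U+z$ solves (1.1) exactly when $\mathcal P_0z=\mathcal N[z]$, where
$$
\mathcal N[z]=-U_t-\sum a_\beta(\nabla U+\nabla z)\partial^\beta U-\sum\big(a_\beta(\nabla U+\nabla z)-a_\beta(\nabla U)\big)\partial^\beta z+B[U+z].
$$
The space $C^{1/2}$ is an algebra, and $B$ is at least quadratic in derivatives of order two or more. Hence (4.2) gives, on the unit ball of $X$,
$$
\|\mathcal N[0]\|_Y\le C\varepsilon_0,\qquad\|\mathcal N[z]-\mathcal N[\tilde z]\|_Y\le C(\varepsilon_0+\|z\|_X+\|\tilde z\|_X)\|z-\tilde z\|_X .
$$
For small $\varepsilon$, the map $\mathcal S\mathcal N$ is a contraction of a ball of radius $C\varepsilon_0$. Let $z$ be its fixed point.

By (4.1), $z_t+\mathcal A_{u,U}z=F[U]-U_t$. The coefficients contain at most $\alpha-1$ derivatives of $z$. So each application of (2.4) gains one derivative, and $\|z^\lambda\|_{C^{k+1/2}(\Sigma)}\le C_k\varepsilon_0$ for all $k$ and $\lambda$. Together with (4.2), this gives the estimates in (a). For small $\varepsilon$ they imply that $u$ is $\eta$-flat.

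### Parts (b), (c) and (d)

Apply Proposition 3.2 to $w=u-v$ with $T=0$. Part (b) follows from (3.1).

For the estimate in (c), by (3.2) it suffices to show
$$
\int(1+|y|)^\gamma d\mu\le C_\gamma(1+|x|+r)^\gamma .
$$
On $\{|y|\ge r\}$ the integrand is at most $C(1+|x|+r)^\gamma(1+|x-y|/r)^{|\gamma|}$, and we use the exponential tails in (3.3).

The integral over $B_r(0)$ is at most $C_\gamma(1+r)^\gamma e^{-\kappa|x|/r}$, which suffices. This bound is immediate from (3.3) if $\gamma\ge0$ or $r\le1$. Otherwise, a dyadic decomposition bounds the integral by
$$
Ce^{-\kappa|x|/r}\sum_{j\ge0}(2^{-j}r)^\gamma2^{-j(n-\delta)},
$$
and the series converges because $\gamma>\delta-n$.

If $p\to0$ at infinity, then for each $\sigma>0$ we have $|p|\le\sigma+C_\sigma(1+|y|)^{-1/4}$. Hence $\limsup_{t\to\infty}\|w(t)\|_\infty\le C\sigma$. This completes (c).

For (d), take $x=0$ and $r\ge1$. By (3.3) there is $R_0$ with $\mu'(\{r/R_0\le|y|\le R_0r\})\ge\frac12$. So (3.1) gives $\int K_rw(t)\ge c\,r^\gamma$. By (c), the region $|y|>Rr$ contributes at most
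$$
CMr^\gamma\int_{|y|>R}(1+|y|)K\,dy,
$$
which is less than $\frac c2r^\gamma$ for large $R$. This proves (d). ∎

### Proof of Corollary 2

By uniqueness, $v^\lambda=v$. The rates and their optimality are (c) and (d), rescaled.

If $p=o(|x|)$, then $|p(y)|\le\sigma|y|+C_\sigma$ for every $\sigma>0$. By (3.2) and (3.3),
$$
|\nabla^k(\hat u-\Psi)(x,t)|\le C_k\big(\sigma(1+|x|)+C_\sigma/r\big),
$$
which gives convergence.

Conversely, suppose $\hat u\to\Psi$ locally uniformly. Since $|u-u_0|+|v-v_0|\le Cr$, for $|y|=Rr$ we have
$$
\frac{|p(y)|}{|y|}\le\frac1R\Big(C+\sup_{|x|\le R}|\hat u(x,t)-\Psi(x)|\Big).\tag{4.3}
$$
Let $t\to\infty$, and then $R\to\infty$. ∎

## 5. Large perturbations for surface diffusion

Let $W(q)=\sqrt{1+|q|^2}$, $N=\nabla W$, $S=\nabla^2W$ and $\mathsf M(q)=W(q)I-q\otimes q/W(q)$. Surface diffusion reads
$$
u_t=-\operatorname{div}(\mathsf M(\nabla u)\nabla H),\qquad H=\operatorname{div}N(\nabla u)=S(\nabla u):\nabla^2u .\tag{5.1}
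$$
On bounded sets of slopes, $S$ and $\mathsf M$ are bounded and uniformly positive definite. In this section all solutions are smooth and satisfy $|\nabla u|\le\Lambda:=L+1$. We assume nothing about the size of their higher derivatives.

### 5.1 Energy estimates without smallness

Let $\ell(x)$ be affine with slope $q$, where $|q|\le\Lambda+1$. Put
$$
w=u-\ell,\qquad Z=N(\nabla u)-N(q),\qquad e=W(\nabla u)-W(q)-N(q)\cdot\nabla w .
$$
Each of $e$, $|Z|^2$ and $Z\cdot\nabla w$ is comparable to $|\nabla w|^2$.

Let $\zeta(x,t)\in[0,1]$ be a smooth cutoff, compactly supported in $x$. At each time define
$$
X_0^2=\int_{\{\zeta>0\}}w^2,\qquad X_1^2=\int|\nabla w|^2\zeta^2,\qquad X_2^2=\int|\nabla^2u|^2\zeta^4,\qquad X_3^2=\int|\nabla H|^2\zeta^6 .
$$

**Lemma 5.1.** *With constants depending also on bounds for $\nabla\zeta$, $\nabla^2\zeta$ and $\zeta_t$,*
$$
X_1^2\le C(X_0X_2+X_0^2),\qquad X_2^2\le C(X_1X_3+X_1^2),\tag{5.2}
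$$
$$
\frac d{dt}\int e\zeta^6+c\,(X_1^2+X_2^2+X_3^2)\le C\min(X_0^2,X_1^2).\tag{5.3}
$$

*Proof.* Since $\operatorname{div}Z=H$,
$$
cX_1^2\le\int Z\cdot\nabla w\,\zeta^2=-\int w\,(H\zeta^2+Z\cdot\nabla\zeta^2)\le CX_0(X_2+X_1).
$$
Next, $\partial_iZ^j\partial_jZ^i=|S^{1/2}\nabla^2u\,S^{1/2}|^2\ge c|\nabla^2u|^2$. Hence
$$
cX_2^2\le\int\partial_iZ^j\partial_jZ^i\zeta^4=-\int\big(\zeta^4Z\cdot\nabla H+Z^j\partial_jZ^i\,\partial_i\zeta^4\big)\le CX_1(X_3+X_2).
$$
Young's inequality gives (5.2).

Finally $e_t=Z\cdot\nabla u_t$. Integrating by parts twice,
$$
\frac d{dt}\int e\zeta^6=\int e\,\partial_t\zeta^6-\int\mathsf M\nabla H\cdot\nabla\big(H\zeta^6+Z\cdot\nabla\zeta^6\big)\le CX_1^2-cX_3^2+CX_3(X_2+X_1).
$$
The second inequality of (5.2) gives $X_2^2\le\sigma X_3^2+C_\sigma X_1^2$ for any $\sigma>0$. This yields (5.3) with right side $CX_1^2$. The first gives $X_1^2\le\sigma X_2^2+C_\sigma X_0^2$, which then yields (5.3) with right side $CX_0^2$. ∎

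**Lemma 5.2.** *An entire solution satisfies $|u(x,t)-u(x,s)|\le C|t-s|^{1/4}$.*

*Proof.* By scaling and translation, take $x=0$ and $t-s=1$. Use $\ell=0$ and a time-independent cutoff equal to $1$ on $B_1$. The quantities $e$ and $X_1$ are bounded, so (5.3) gives $\int_s^tX_3^2\le C$. With $\varphi$ as in Section 4, (5.1) gives
$$
\Big|\frac d{dt}\int u\varphi\Big|\le CX_3 .\tag{5.4}
$$
So $\int u\varphi$ changes by at most $C$. At each time it differs from the value of $u$ at $x=0$ by at most $\Lambda$. ∎

In particular, a solution on $\mathbb R^n\times(0,T]$ has a uniform limit $u_0$ at $t=0$.

### 5.2 Small height implies regularity

Let $Q_\rho=B_\rho\times(-\rho^4,0]$ and $\mathcal E(\rho,\ell)^2=\rho^{-n-6}\int_{Q_\rho}|u-\ell|^2$.

**Lemma 5.3.** *There is $\sigma_0>0$ such that, if $u$ is a solution in $Q_1$, $|\nabla\ell|\le\Lambda$ and $\mathcal E(1,\ell)\le\sigma\le\sigma_0$, then $|\nabla^ku(0,0)|\le C_k\sigma$ for all $k\ge2$.*

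*Proof.* **Step 1: decay.** We claim that there are $C_1$, $\vartheta\in(0,\frac14)$ and $\sigma_1>0$ with the following property. If $|\nabla\ell|\le\Lambda+1$ and $\mathcal E(1,\ell)\le\sigma\le\sigma_1$, then some affine $\ell'$ satisfies
$$
\|\ell'-\ell\|_{C^1(B_1)}\le C_1\sigma,\qquad\mathcal E(\vartheta,\ell')\le\sigma/2 .
$$

To choose $C_1$ and $\vartheta$, consider solutions of the constant-coefficient equations
$$
f_t+(\mathsf M(q):\nabla^2)(S(q):\nabla^2)f=0\ \text{ in }Q_{1/2},\qquad\|f\|_{L^2(Q_{1/2})}\le1,\quad|q|\le\Lambda+1.\tag{5.5}
$$
Let $\ell_f$ be the first-order Taylor polynomial of $f(\cdot,0)$ at $0$. Interior estimates give $\|\ell_f\|_{C^1(B_1)}\le C_1$ and $|f-\ell_f|\le C\vartheta^2$ on $Q_\vartheta$. Fix $\vartheta$ so that $\vartheta^{-n-6}\int_{Q_\vartheta}|f-\ell_f|^2\le\frac1{16}$ for all such $f$.

Suppose the claim fails along a sequence $u^{(j)},\ell_j$ with $\sigma_j\to0$. We may assume $\nabla\ell_j\to q$. Put
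$$
f_j=(u^{(j)}-\ell_j)/\sigma_j,\qquad h_j=S(\nabla u^{(j)}):\nabla^2f_j .
$$
Apply (5.3) with a cutoff that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. It shows that $f_j$, $\nabla f_j$, $\nabla^2f_j$ and $\nabla h_j$ are bounded in $L^2(Q_{1/2})$. Hence
$$
\partial_tf_j=-\operatorname{div}(\mathsf M(\nabla u^{(j)})\nabla h_j)
$$
is bounded in $L^2_tH^{-1}_x$.

By the Aubin–Lions lemma, along a subsequence $f_j\to f$ strongly in $L^2(Q_{1/2})$, and the derivatives above converge weakly. Also $\nabla u^{(j)}=\nabla\ell_j+\sigma_j\nabla f_j\to q$ boundedly and, along a further subsequence, almost everywhere. Therefore $h_j\rightharpoonup S(q):\nabla^2f$, and $f$ satisfies (5.5). Then $\ell'=\ell_j+\sigma_j\ell_f$ works for large $j$, a contradiction.

**Step 2: iteration.** Iterate Step 1 on the cylinders of radii $\vartheta^i/2$ based at any point of $Q_{1/2}$. The changes in the affine functions are bounded by a geometric series of sum $C\sigma$. So their slopes stay below $\Lambda+1$ if $\sigma_0$ is small. Since $u$ is smooth and the excess tends to zero, they converge to the spatial Taylor polynomial of $u$ at that point. Thus
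$$
|u-\ell|+|\nabla u-\nabla\ell|\le C\sigma\quad\text{on }Q_{1/2}.\tag{5.6}
$$

**Step 3: higher derivatives.** We use the following observation. If $\nabla u,\dots,\nabla^4u$ are bounded on a cylinder, then so is $u_t$. By interpolation, $\nabla u$, $\nabla^2u$ and $\nabla^3u$ are then bounded in $C^{1/2}$ on smaller cylinders. For affine $\tilde\ell$ of slope at most $\Lambda$, (4.1) gives $(\partial_t+\mathcal A_{u,\tilde\ell})(u-\tilde\ell)=0$. Repeated use of (2.4) therefore gives the interior bounds
$$
|\nabla^k(u-\tilde\ell)|\le C_k\sup|u-\tilde\ell| .\tag{5.7}
$$

Put $\Theta=\sum_{k=2}^4|\nabla^ku|^{1/(k-1)}$ and $d(x,t)=\frac12-\max(|x|,|t|^{1/4})$. Let $(x_0,t_0)$ maximize $d\,\Theta$ on $\overline{Q_{1/2}}$, and suppose the maximum is at least $2$.

Rescale about $(x_0,t_0)$ by the length $1/\Theta(x_0,t_0)\le d(x_0,t_0)/2$. We obtain a solution $\tilde u$ on $Q_1$ with $\tilde\Theta(0,0)=1$, $\tilde\Theta\le2$ and $|\nabla\tilde u-\nabla\ell|\le C\sigma$. By (5.7) with $\tilde\ell=\tilde u(0,0)$, we have $|\nabla^5\tilde u|\le C$ on $Q_{1/2}$. Interpolation gives $|\nabla^k\tilde u(0,0)|\le C\sigma^{1/4}$ for $k=2,3,4$. For small $\sigma_0$ this contradicts $\tilde\Theta(0,0)=1$.

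Hence $\Theta\le8$ on $Q_{1/4}$. Now (5.7) with $\tilde\ell=\ell$, together with (5.6), finishes the proof. ∎

### 5.3 Pseudolocality

The next lemma requires no smallness of the initial gradient or of the initial excess area.

**Lemma 5.4.** *There is $\tau_0>0$ with the following property. Let $u$ be a solution on $\mathbb R^n\times(0,1]$, let $0<\tau\le\tau_0$, and suppose $|u_0-\ell|\le\tau$ on $B_{1/\tau}$, where $|\nabla\ell|\le\Lambda$. Then*
$$
|\nabla^ku(0,1)|\le C_k|\log\tau|^{-1/8}\qquad(k\ge2).
$$

*Proof.* Fix a cutoff $\zeta(x)$ equal to $1$ on $B_{\sqrt n}$. For $z\in\mathbb Z^n$, let $X_{i,z}$ be the quantities of Lemma 5.1 for the cutoff $\zeta(\cdot-z)$. Set
$$
Y_i^2=\sum_z\exp(-|z|)\,X_{i,z}^2,\qquad E=\sum_z\exp(-|z|)\int e\,\zeta^6(\cdot-z).
$$
Both $E$ and $Y_1^2$ are comparable to $\int|\nabla w|^2\exp(-|x|)$, which is bounded. Integrate (5.3) in time and sum over $z$:
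$$
E(t)+c\int_s^tY_3^2\le E(s)+C\int_s^tE\qquad(0<s<t\le1).\tag{5.8}
$$
In particular $\int_0^1Y_3^2\le C$.

By Lemma 5.2,
$$
|w(x,t)|\le\tau+2\Lambda(|x|-1/\tau)_++Ct^{1/4}.
$$
So $Y_0\le Ct^{1/4}$ for $\tau^4\le t\le1$. Summing (5.2) and using the Cauchy–Schwarz inequality gives $E\le C(Y_0Y_2+Y_0^2)$ and $Y_2^2\le C(1+Y_3)$. Hence $E^4\le Ct(1+Y_3^2)$ for these $t$, and
$$
\int_{\tau^4}^\tau E(t)^4\,\frac{dt}t\le C .
$$

Put $\sigma=|\log\tau|^{-1/8}$. The last bound provides $t_*\in[\tau^4,\tau]$ with $E(t_*)\le C\sigma^2$. By (5.8) and Gronwall's inequality,
$$
\sup_{[t_*,1]}E+\int_{t_*}^1Y_3^2\le C\sigma^2 .
$$
For $t\le t_*$ we have $|w|\le C\tau^{1/4}\le C\sigma$ on $B_1$. For $t\ge t_*$, (5.4) then gives $|\int w\varphi|\le C\sigma$, and Poincaré's inequality gives $\|w(t)\|_{L^2(B_1)}\le C\sigma$. Apply Lemma 5.3 in $B_1\times(0,1]$. ∎

### 5.4 Proof of Theorem 3

Fix $\tau\le\tau_0$ so that $C_k|\log\tau|^{-1/8}\le\eta$ for $2\le k\le16$.

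Given a ball $B_R(x)$, let $\ell$ be the first-order Taylor polynomial of $\varphi_R*v_0$ at $x$. By (4.2), $|\nabla\ell|\le L$ and $|v_0-\ell|\le C\varepsilon'R$ on $B_R(x)$. Choose $\varepsilon'$ with $C\varepsilon'\le\tau^2/2$. Taking $R=r/\tau$ and rescaling Lemma 5.4, we obtain
$$
\sup_{B_{r/\tau}(x)}|p|\le\frac{\tau r}2\quad\Longrightarrow\quad r^{k-1}|\nabla^ku(x,t)|\le C_k|\log\tau|^{-1/8}\quad(k\ge2).\tag{5.9}
$$

**(a)** We may assume $p$ is bounded. Put $T=(2\|p\|_\infty/\tau)^4$. By (5.9), $u$ is $\eta$-flat on $(T,\infty)$. By Lemma 5.2,
$$
|u-v|\le\|p\|_\infty+Ct^{1/4}\le C\|p\|_\infty\qquad\text{for }t\le8T.
$$
For $t>8T$, apply (3.2) with $w_0=(u-v)(\cdot,T)$.

**A compactness statement.** Let $u^{(j)},v_0^{(j)}$ be pairs as in the theorem, with $v_0^{(j)}\to\bar v_0$ and $p^{(j)}\to0$ locally uniformly. We claim that $u^{(j)}$ converges in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ to the flat solution with initial value $\bar v_0$.

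Indeed, on each compact set the hypothesis of (5.9) holds for large $j$. So subsequences converge smoothly to $\eta$-flat solutions. By Lemma 5.2 these have initial value $\bar v_0$, and the uniqueness in Theorem 1(a) identifies them.

**(b)** By (a) we may assume $T>0$. Let $|x_j|\to\infty$. Along a subsequence, $v_0(x_j+\cdot)-v_0(x_j)$ converges locally uniformly. By the compactness statement, $u(x_j+\cdot,\cdot)-v_0(x_j)$ and $v(x_j+\cdot,\cdot)-v_0(x_j)$ have the same limit. Hence $w_0=(u-v)(\cdot,T)$ tends to zero at infinity. We conclude from (3.2) and (3.3), as in Theorem 1(c).

**(c)** If $p=o(|x|)$, apply the compactness statement to $u^\lambda$ and $v_0$ as $\lambda\to\infty$. The converse is (4.3), which remains valid by Lemma 5.2. ∎

## 6. Steep wedges: proof of Theorem 4

In this section all constants are absolute. Suppose $\Psi$ exists for some $M\ge1$. Parametrize its graph by arclength as $\Gamma(s)=(x(s),y(s))$, with
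$$
\Gamma'=(\cos\theta,\sin\theta),\qquad|\theta|<\pi/2,\qquad\nu=(-\sin\theta,\cos\theta),\qquad k=\theta'.
$$
Let $\Gamma(0)$ be a point nearest to the origin. Put $d=|\Gamma(0)|$ and $D=1+d$.

The profile equation is $k''=-\frac14\Gamma\cdot\nu$. As observed in [RW], the function $J=k^2+|\Gamma|^2/4$ then satisfies $J''=\frac12+2k'^2$. Thus
$$
J(s)=J(0)+J'(0)s+\frac{s^2}4+2\int_0^s(s-\sigma)k'(\sigma)^2d\sigma .\tag{6.1}
$$

**Step 1: a priori bounds.** Since $\theta$ is bounded, $k\to0$ along some sequences $s\to\pm\infty$. Use $|\Gamma(s)|\le d+|s|$ in (6.1), divide by $|s|$, and pass to the limit along these sequences. This gives $\pm J'(0)+2\int_{\mathbb R_\pm}k'^2\le d/2$. Therefore
$$
\int_{\mathbb R}k'^2\le d/2,\qquad|J'(0)|\le d/2 .\tag{6.2}
$$
If $d=0$, then $k$ is constant, hence zero. This is impossible because $M\ge1$. So $d>0$.

By (6.2), for any $s_0$ we have $|k-k(s_0)|\le|k(s_0)|/2$ on an interval of length $k(s_0)^2/(2D)$. The integral of $k$ over any interval is at most $\pi$ in absolute value. Hence
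$$
|k|\le CD^{1/3}.\tag{6.3}
$$
Also, (6.1) and (6.2) give $J(s)\ge(|s|-d)^2/4$. With (6.3), this yields $C_2\ge1$ such that $|\Gamma(s)|\ge|s|/2$ for $|s|\ge C_2D$.

**Step 2: the polar angle.** Let $\omega(s)$ be a continuous polar angle of $\Gamma$. It has limits $\omega_\pm$ at $\pm\infty$, with
$$
\cos\omega_\pm=\pm(1+M^2)^{-1/2},\qquad\sin\omega_\pm\ge2^{-1/2}.
$$
We have $\omega'=-\Gamma\cdot\nu/|\Gamma|^2=4k''/|\Gamma|^2$. So $\Omega=\omega-4k'/|\Gamma|^2$ satisfies
$$
|\Omega'|\le8|k'|\,|\Gamma|^{-3}.\tag{6.4}
$$
Hence $\Omega$ has limits at $\pm\infty$. They equal $\omega_\pm$, because $k'\in L^2$.

If $d\ge1$, then $\int|\Gamma|^{-6}\le CD^{-5}$. In that case (6.2) and (6.4) give $1/M\le|\omega_+-\omega_-|\le CD^{-2}$. If $d<1$, then $D\le 2$. In both cases
$$
D\le CM^{1/2}.\tag{6.5}
$$

**Step 3: the width of the tip.** Let $R=aD$, where $a\ge C_2$ is a large absolute constant. By (6.2) there are $s_\pm\in\pm[R,2R]$ with $|k'(s_\pm)|\le(D/R)^{1/2}$. By (6.4),
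$$
|\omega(s_\pm)-\omega_\pm|\le CD^{1/2}R^{-5/2}.
$$
Since $R/2\le|\Gamma(s_\pm)|\le3R$, for large $a$ we get
$$
|x(s_\pm)|\le C\big(aD/M+a^{-3/2}D^{-1}\big),\qquad y(s_\pm)\ge R/4\ge d+1 .
$$

As $y(0)\le d$, the minimum of $y$ on $[s_-,s_+]$ is attained at a point $s_0$ at distance at least $1$ from both endpoints. There $\theta(s_0)=0$. By (6.3), $\cos\theta\ge\frac12$ on $[s_0,s_0+cD^{-1/3}]$. Because $x(s)$ is increasing,
$$
\tfrac c2D^{-1/3}\le x(s_+)-x(s_-)\le C\big(aD/M+a^{-3/2}D^{-1}\big).
$$
Fix $a$ so large that the last term can be absorbed on the left. Then $M\le CD^{4/3}$. By (6.5), $M\le CM^{2/3}$, so $M$ is bounded by an absolute constant. ∎
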